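\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\LLE}{\lambda_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{Equation-Free Estimation of Negative Lyapunov Exponents through Superstability: Optimal Rates from Noisy Trajectory Ensembles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forecast-error contraction method of Velichko, N'Gbo, and Pham estimates negative Lyapunov exponents from short trajectory ensembles. It loses accuracy near superstable cycles, and its behavior under measurement noise was left open. We address both problems for unknown interval maps. A polynomial predictor is fitted so that its errors are nearly uncorrelated with powers of the first sample of each record, and the transient length is chosen by a consensus rule. Let $\eps=\delta+\sigma/\sqrt N$, where $N$ is the number of records, $\sigma$ is the noise level, and $\delta$ bounds the rounding error. For $C^s$ maps with nondegenerate critical points, $s\ge2$, the cycle multiplier is recovered with error $\eps^{(s-1)/(s+1)}$, up to an arbitrarily small loss in the exponent, uniformly through superstable parameters. The period, the smoothness, and the laws of the noise and initial states need not be known. A lower bound shows that this exponent cannot be improved in general, even for ensembles that fill a neighborhood of the cycle. To leading order, the largest exponent magnitude whose recovery can be guaranteed is therefore $\frac{s-1}{s+1}\log(1/\eps)$ per period. For the logistic map, the multiplier error can be made $\eps^{1-\eta}$ for any $\eta>0$. The results are asymptotic theorems; no simulations are reported.
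\end{abstract}

\paragraph{Significance statement.}
Near a superstable cycle, the distance to the attractor is roughly squared in each period. An ensemble can thus be too wide for linearization at one step and buried in noise at the next. We determine how much information this jump destroys and give an estimator that extracts what remains. The estimator works even when the noise exceeds the whole relaxation signal in every record.

\section{Introduction}

For an attracting cycle of period $p$ of an interval map, the Lyapunov exponent is $\LLE=p^{-1}\log|a|$, where the multiplier $a$ is the derivative of the $p$th iterate on the cycle. The cycle is superstable when $a=0$. Standard time-series estimators follow the separation of neighboring states and are designed for positive exponents.\cite{Rosenstein,Kantz} A negative exponent has to be read from a signal that is disappearing.

Velichko, N'Gbo, and Pham fit the decay of nearest-neighbor forecast errors over an ensemble of short trajectories.\cite{VNP} They match forecast horizons to the period and require agreement among several transient lengths. On noise-free logistic data, they recover 92 of 112 negative exponents with mean absolute error $0.0253$. They attribute failures near superstability to an identifiability limit, and they ask what exponent magnitude remains recoverable under noise. Their ensemble setting, period matching, and idea of a consensus over transients are our starting point. A subsequent finite-precision study concerns positive exponents.\cite{VP}

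Other approaches estimate a local model. Nonlinear local mappings have been used to obtain negative exponents from noisy series.\cite{YangWu} Analytic extended dynamic mode decomposition has error bounds for Jacobian eigenvalues computed from state snapshots.\cite{MM} For linear systems, $N$ noisy trajectories permit identification at a rate close to $N^{-1/2}$.\cite{Xin1} Finite-sample bounds for linearizations of nonlinear systems are available when the experimenter designs the initial states.\cite{Xin2} Here those states are uncontrolled and seen only through noise. Treating pairs of consecutive samples as a general errors-in-variables regression gives only logarithmic rates for $C^s$ functions and Gaussian noise.\cite{FanTruong}

We borrow three statistical tools: instrumental variables for polynomial regression with measurement error,\cite{Hausman} Lepski's method for balancing bias and noise,\cite{Lepski} and two-point lower bounds based on perturbations that Gaussian smoothing nearly erases.\cite{Fan,Tsybakov} The work specific to superstability is twofold. We show that the first noisy sample remains a useful instrument throughout a doubly exponential collapse. We also construct one perturbation of the map that is hidden at all times simultaneously. To our knowledge, neither the resulting rate nor the recoverability threshold has appeared before.

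The question studied is: \emph{How negative can a Lyapunov exponent be and still be recovered from a noisy ensemble?} Theorem~\ref{thm:upper} gives the guarantee, and Theorem~\ref{thm:lower} gives the matching obstruction.

\section{Instrumented forecast-error method}

\subsection{Noisy ensemble and polynomial prediction}

Let $F$ map a compact interval $I$ into itself. Initial states $X_1,\dots,X_N$ are drawn independently from an unknown law $\nu$, and we observe
\begin{equation}
Y_i(t)=F^t(X_i)+\xi_i(t)+\omega_i(t).
\end{equation}
The $\xi_i(t)$ are independent copies of a centered variable $\xi$, independent of the initial states. Its law is unknown but satisfies $\E e^{|\xi|/\sigma}\le3$, which includes Gaussian noise of variance $\sigma^2$. We allow $\sigma=0$, meaning $\xi=0$, and keep $\sigma$ below an arbitrary fixed bound. The rounding errors are arbitrary subject to $|\omega_i(t)|\le\delta$. The bounds $\sigma$ and $\delta$ are known. Put
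\begin{equation}
\eps=\delta+\frac{\sigma}{\sqrt N},\qquad \ell=\log\frac1\eps,\qquad K=\lceil\sqrt\ell\,\rceil,\qquad L=\lceil\ell^2\rceil .
\end{equation}
We study $\eps\to0$ with $\ell\le N\le\eps^{-3}$. Both inequalities are automatic for fixed $\sigma>0$ and $\delta=0$, and surplus records can always be discarded.

The user chooses a bound $p_{\max}$ on the period, a degree $D\ge1$, and a tolerance exponent $\gamma\in(0,1/4)$. Records of length $3p_{\max}L$ suffice.

The next subsection finds the period $p$ and retains the records that share one asymptotic phase. Write $U_n=Y_i(pn)$, suppressing $i$, and let $\av{\cdot}$ be the average over retained records. For each transient length $1\le n<L$, define
\begin{equation}
\widehat P_n=\mathop{\rm argmin}_{\deg P\le D}\ \sum_{k=0}^K\av{U_0^k\,[U_{n+1}-P(U_n)]}^2+\eps^2\|P\|^2,
\qquad \widehat a_n=\av{\widehat P_n'(U_L)} .
\label{eq:fit}
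\end{equation}
Here $\|P\|$ is the Euclidean norm of the coefficients, so the fit is linear least squares. The powers $U_0^k$ are the instruments. Forecast errors are averaged against them before squaring, which lowers the noise floor from $\sigma$ to about $\sigma/\sqrt N$. Averaging the derivative over the settled samples $U_L$ corrects for noise in the argument of the predictor.

\subsection{Period and phase selection}

We use a mean-square version of the recurrence statistic of Ref.~\cite{VNP},
\[
S_q=\frac1L\sum_{t=L}^{2L-1}[Y_1(t+q)-Y_1(t)]^2,\qquad 1\le q\le p_{\max}.
\]
Let $\widehat p$ be the smallest $q$ with $S_q\le\min_{q'}S_{q'}+\ell^{-1/4}$, and use it in place of $p$. Record $i$ is retained if its average of $Y_i(\widehat pn)$ over $L\le n<2L$ is within $\ell^{-1/4}$ of the same average for record 1.

\subsection{Consensus over transient lengths}

The remaining signal amplitude and the corresponding tolerance are estimated by
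\begin{equation}
\widehat H_n=\max_{0\le k\le K}|\av{U_0^k(U_n-U_L)}|,\qquad w_n=\eps^{1-\gamma}/\widehat H_n .
\end{equation}
Call $n$ \emph{admissible} if $w_n\le1$. Let $\widehat n$ be the smallest admissible $n$ such that
\begin{equation}
|\widehat a_n-\widehat a_m|\le w_n+w_m\quad\text{for every admissible }m>n.
\label{eq:consensus}
\end{equation}
The estimates are $\widehat a=\widehat a_{\widehat n}$ and $\widehat\lambda_1=\widehat p^{-1}\log|\widehat a|$. If no length is admissible, set $\widehat a=0$.

\paragraph*{Summary of the protocol.}
(i) Detect the period and retain one phase. (ii) Solve Eq.~\eqref{eq:fit} at each admissible transient length. (iii) Report the earliest estimate that agrees with all later ones in the sense of Eq.~\eqref{eq:consensus}.

\subsection{Systems and reference rate}

Fix a real number $s\ge2$, and let $C^s$ have its usual H\"older meaning when $s$ is not an integer. Fix $F_0\in C^s(I,I)$ and $\nu$ such that:
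\begin{enumerate}
\item[(A1)] $|F_0'|+|F_0''|>0$ on $I$.
\item[(A2)] $F_0$ has an interior cycle of period $p\le p_{\max}$ and multiplier $a_0\in(-1,1)$, containing at most one critical point.
\item[(A3)] $\nu$ has a bounded density, and its support is a compact subset of the basin of this cycle.
\end{enumerate}
The unknown map ranges over $\cN=\{F:I\to I:\ \|F-F_0\|_{C^s}\le\kappa\}$, with $\kappa>0$ small and fixed. Each such map has a nearby $p$-cycle, whose multiplier is denoted by $a$. The case $a_0=0$ is allowed.

The support of $\nu$ splits into at most $p$ disjoint compact phase classes, according to the limit of $F^{pn}(x)$. For small $\kappa$ these classes do not depend on $F$, and each nonempty class has positive mass. For a class $\Omega$ with limit point $x^*$, put
\begin{equation}
x_n(x)=F^{pn}(x)-x^*,\qquad H_n=\max_{\Omega}|x_n|,\qquad
R=\min_{n\ge0}\Big(H_n^{s-1}+\frac{\eps}{H_n}\Big).
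\label{eq:R}
\end{equation}
Thus $R$ is the best balance of nonlinear bias and noise among the widths that the ensemble actually takes. We also put $\beta=(s-1)/(s+1)$.

Positive constants $c,C$ may change from line to line. We write $A\lesssim B$ if, for every $\eta>0$, we have $A\le\eps^{-\eta}B$ for all sufficiently small $\eps$. Such bounds are uniform in $F\in\cN$, in the permitted errors and ensemble sizes, and in the indices under consideration. The notation $A\asymp B$ means $cB\le A\le CB$.

\section{Results}

\subsection{A transparent superstable example}

The substitution $y=r-1-rx$ turns the logistic map $x\mapsto rx(1-x)$ into
\begin{equation}
f_a(y)=ay+y^2,\qquad a=2-r.
\label{eq:normal}
\end{equation}
Take $a=0$ and let the ensemble be uniform on $[-\varrho,\varrho]$, with $\varrho<1$. Then $H_n=\varrho^{2^n}$. If $\eps=H_n^s$ for some $n$, the two terms in Eq.~\eqref{eq:R} balance, and $R\asymp\eps^{1-1/s}$. If instead $\eps=H_n^{s+1}$, the bias at step $n$ and the noise at step $n+1$ both equal $\eps^\beta$, so $R\asymp\eps^\beta$. The ensemble has skipped the ideal width. As $\eps$ decreases, the exponent of $R$ oscillates between these values, asymptotically periodically in $\log\log(1/\eps)$.

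Absolute forecast errors cannot reach such accuracy under noise.

\begin{proposition}\label{prop:knn}
Let the noise be Gaussian with variance $\sigma^2$, let $\delta=0$, and suppose that any two noise-free records differ by at most $\Delta$ at each forecast time. Fix the transient length, history, neighbor count, and horizons of the estimator of Ref.~\cite{VNP}, and omit its numerical floor. For every $N$, the expected least-squares slope of the log geometric-mean error has modulus at most $\Delta^2/(2\sigma^2)$.
\end{proposition}

\begin{proof}
Condition on the initial states and noisy histories. The neighbors are then fixed, and each signed forecast error is $\sigma'(u+Z)$. Here $Z$ is standard normal, $\sigma'\ge\sigma$ depends only on $\sigma$ and the neighbor count, and $|u|\le\Delta/\sigma$. The variable $(u+Z)^2$ is chi-squared with $1+2M$ degrees of freedom, where $M$ is Poisson with mean $u^2/2$. Since $\E\log\chi^2_{k+2}-\E\log\chi^2_k=2/k$,
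\[
0\le\E\log|u+Z|-\E\log|Z|\le\E M=u^2/2 .
\]
The expected log-errors therefore lie in one interval of length $\Delta^2/(2\sigma^2)$. The fitted slope is a convex combination of consecutive difference quotients, with horizon spacing at least one.
\end{proof}

For example, in Eq.~\eqref{eq:normal} with $\varrho\le\min(\sigma/2,1/16)$ and $0\le a\le\varrho/2$, the expected slope stays in $[-1/2,1/2]$ for all $N$. The true exponent is at most $-\log32$.

\subsection{Uniform recovery through superstability}

\begin{theorem}\label{thm:upper}
Assume (A1)--(A3) and $2\le s\le D+1$, and let $\kappa$ be sufficiently small. With probability tending to one as $\eps\to0$, uniformly over $\cN$, we have $\widehat p=p$ and
\begin{equation}
|\widehat a-a|\lesssim\eps^{-\gamma}R,
\label{eq:oracle}
\end{equation}
where $R$ refers to the retained class. For every class,
\begin{equation}
R\lesssim\left(\frac{\eps}{|a|+\eps^{1/(s+1)}}\right)^{1-1/s}\le\eps^{\beta}.
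\label{eq:envelope}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
With probability tending to one, $|\widehat a-a|\le\eps^{\beta-2\gamma}$. Moreover, $\widehat\lambda_1-\LLE\to0$ in probability, uniformly over the maps in $\cN$ with
\[
p|\LLE|\le(\beta-3\gamma)\log(1/\eps).
\]
For the logistic family, these statements hold with $\beta=D/(D+2)$, uniformly on every compact set of parameters satisfying (A2) and (A3).
\end{corollary}

\begin{proof}
The first claim combines Eqs.~\eqref{eq:oracle} and \eqref{eq:envelope}. In the stated range it gives $|\widehat a/a-1|\le\eps^\gamma$. For the logistic family, take $s=D+1$ and cover the parameter set by finitely many neighborhoods $\cN$.
\end{proof}

The next two subsections prove Theorem~\ref{thm:upper}.

\subsection{Geometry of a collapsing ensemble}

Fix a phase class $\Omega$, and let $\nu$ now denote the law conditioned on it. Put $f(y)=F^p(x^*+y)-x^*$. There are a small interval $J=[-b,b]$, a number $\theta<1$, and an integer $n_1$ with the following properties for all $F\in\cN$. We have $|f'|\le\theta$ on $J$, and $x_{n_1}$ maps a fixed finite union of intervals $\Omega'\supset\Omega$ into $J$. In particular, $H_{n+1}\le\theta H_n$ for $n\ge n_1$, and $H_n\ge\eps$ implies $n\le C\ell$.

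By (A1), $I$ is covered by finitely many fixed intervals on each of which $|F'|\ge c$ or $|F''|\ge c$. Hence $F$ has a bounded number of \emph{laps}, that is, maximal intervals of strict monotonicity. Also, writing $|\cdot|$ for Lebesgue measure, $|\{|F'|\le u\}|\le Cu$ and $|F^{-1}(B)|\le C|B|^{1/2}$. Iteration gives the following fact.
\begin{enumerate}
\item[(F)] For each fixed $n$, uniformly over $\cN$, the function $x_n$ has boundedly many laps, pulls sets of vanishing measure back to sets of vanishing measure, and satisfies $|\{|x_n'|\le u\}|\to0$ as $u\to0$. In particular, $H_n\ge c(n)>0$.
\end{enumerate}

There are two cases. In the \emph{regular case} $a_0\ne0$, we may assume $|f'|\ge c$ on $J$. In the \emph{critical case} $a_0=0$, (A1), (A2), and the chain rule let us assume $c\le f''\le C$ on $J$, after reflecting the coordinate if necessary. Decreasing $\kappa$ then makes $|a|$ as small as required. The map $f$ has one critical point $z$ and zeros $0,z'$ in $J$, with
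\begin{equation}
|z|\asymp|z'|\asymp|a|,\qquad |f'(y)|\asymp|y-z|,\qquad |f(y)|\asymp|y|\,|y-z'|.
\label{eq:quad}
\end{equation}
For $a=0$ we have $z=z'=0$.

\begin{lemma}\label{lem:laps}
The iterate $f^m$ has at most $2m+1$ laps on $J$. If $H_n\ge\eps$, then $x_n$ has at most $C\log\ell$ laps on $\Omega'$.
\end{lemma}

\begin{proof}
By (F), only $n>n_1$ needs attention. In the regular case $f^m$ is monotone, and for $a=0$ it has at most two laps. Otherwise, the critical points of $f^m$ solve $f^j(y)=z$ for some $j<m$.

Along such an orbit, $f(y),\dots,f^j(y)$ have modulus at least $|z|$, because $f$ contracts. Negative values of $f$ have modulus at most $|f(z)|<|z|$, so all these points are positive. By convexity, $f$ is injective on $\{y>0:f(y)>0\}$. For $j\ge1$ this determines $f(y)$, leaving at most two choices of $y$. This proves the first claim.

Now take $m=n-n_1$, and suppose that a solution exists for some $j<m$. Put $h_i=\max_J|f^i|$. For $i\le j$ we have $h_i\ge|z|\ge c|a|$, and therefore $h_{i+1}\le Ch_i^2$. For small $b$ this gives $\eps\le H_n\le h_j\le2^{-2^j}$. Thus only $j\le C\log\ell$ contribute. Composing with $x_{n_1}$ multiplies the lap count by a bounded factor.
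\end{proof}

The next lemma says that the rescaled ensemble cannot concentrate near the zeros of a polynomial.

\begin{lemma}\label{lem:spread}
For every $\eta>0$ there is $c_\eta>0$ such that, for all sufficiently small $\eps$,
\[
\nu\{x:\ |Q(x_n(x)/H_n)|\ge\eps^\eta\|Q\|\}\ge c_\eta
\]
whenever $F\in\cN$, $H_n\ge\eps$, and $\deg Q\le D+1$.
\end{lemma}

\begin{proof}
Put $\alpha=\eta/(4D+4)$. It suffices to find a set $A$, of mass bounded below in terms of $\eta$, on which
\begin{equation}
|x_n'|\ge c\,\eps^{3\alpha}H_n .
\label{eq:derivative}
\end{equation}
Indeed, the Remez inequality bounds the measure of $\{u\in[-1,1]:|Q(u)|<\eps^\eta\|Q\|\}$ by $C\eps^{4\alpha}$. By Lemma~\ref{lem:laps}, its preimage in $A$ under $x_n/H_n$ has measure at most $C\eps^\alpha\log\ell\to0$.

For bounded $n$, Eq.~\eqref{eq:derivative} follows from (F). In the regular case, $\log|f'|$ is Lipschitz and orbits converge geometrically. Thus $|(f^m)'|\asymp|a|^m$ on $J$ and $H_n\le C|a|^{n-n_1}$, so (F) again suffices.

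Consider the critical case. Choose $C_1$ so that every nonzero $y\in J$ with $|y|\ge C_1|a|$ satisfies
\begin{equation}
f(y)\asymp y^2,\qquad f(y)\ge|a||y|,\qquad |f'(y)|\ge f(y)/|y|.
\label{eq:outer}
\end{equation}
The last inequality comes from convexity. Fix $n_0\ge n_1$, to be chosen in terms of $\alpha$, and let $m=n-n_0>0$. For $y\in J$ write $y_i=f^i(y)$. Let $j=j(y)$ be the first $i<m$ with $|y_i|<C_1|a|$, or $j=m$ if there is none. Define, with $0^0=1$,
\[
e(y)=|y_j|\,|a|^{m-j},\qquad E(u)=\max_{0\le i\le m}u^{2^i}|a|^{m-i}.
\]

\emph{Step 1: orbit size and derivative.} Multiplying the last inequality of Eq.~\eqref{eq:outer} along the orbit gives $|(f^j)'(y)|\ge|y_j|$. If $j=m$, this reads $|y_m|=e(y)\le|(f^m)'(y)|$. If $j<m$, then $|y_{j+1}|\le C|a||y_j|\le Ca^2$. For $i>j$, both $f'(y_i)$ and $f(y_i)/y_i$ (read as $a$ at zero) therefore equal $a[1+O(|a|\theta^{i-j})]$. These relative errors are small and summable, so
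\begin{equation}
|y_m|\le Ce(y),\qquad |(f^m)'(y)|\ge c\,e(y)\,|y_j-z|/|a| .
\label{eq:inner}
\end{equation}

Let $B$ be the set where $j<m$ and $|y_j-z|<\eps^\alpha|a|$. On $B$ we have $|(f^j)'|\ge|y_j|\ge c|a|$. Summing over $j$ and over the laps of $f^j$ gives $|B|\le Cm^2\eps^\alpha\to0$. Outside $B$ we have $|(f^m)'|\ge c\eps^\alpha e$.

\emph{Step 2: comparison of different orbits.} For a sufficiently large constant $C_2\ge C_1$,
\begin{equation}
E(|y|/C_2)\le e(y)\le E(C_2|y|).
\label{eq:sandwich}
\end{equation}
To see this, note that Eq.~\eqref{eq:outer} gives
\[
C_2(|y|/C_2)^{2^i}\le|y_i|\le(C_2|y|)^{2^i}\qquad(i\le j).
\]
Taking $i=j$ proves the upper bound. For $i\le j$, Eq.~\eqref{eq:outer} also gives $e(y)\ge|y_i||a|^{m-i}$, which dominates the $i$th term of $E(|y|/C_2)$. If $j<m$, then $(|y|/C_2)^{2^j}<|a|$, so the terms do not increase after $i=j$. This proves the lower bound.

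\emph{Step 3: choice of $A$.} Put $t=H_{n_0}$. Choose $n_0$ so large that $t/(2C_2)\ge(C_2t)^{1+\alpha}$ for all $F\in\cN$. By (F), the set $A_0=\{x\in\Omega:|x_{n_0}(x)|\ge t/2\}$ contains all points of $\Omega$ within a fixed distance of a maximizer of $|x_{n_0}|$. Intervals of fixed radius centered on the compact support of $\nu$ have mass bounded below, and hence so does $A_0$.

Steps 1 and 2 give $H_n\le CE(C_2t)$. Also $E(u^{1+\alpha})\ge E(u)^{1+\alpha}$, since $|a|\le1$. For $x\in A_0$ we conclude that
\[
e(x_{n_0}(x))\ge E(t/(2C_2))\ge E(C_2t)^{1+\alpha}\ge cH_n^{1+\alpha}\ge c\eps^\alpha H_n .
\]
Remove from $A_0$ the points where $x_{n_0}\in B$ or $|x_{n_0}'|<\eps^\alpha$. Their mass tends to zero by (F). The chain rule gives Eq.~\eqref{eq:derivative} on the remainder.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:envelope}]
For $n\ge n_1$ with $H_n\ge\eps$, we have
\begin{equation}
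H_n(|a|+H_n)\lesssim H_{n+1}.
\label{eq:gap}
\end{equation}
In the regular case this follows from $|f(y)|\ge c|y|$. In the critical case, use Eq.~\eqref{eq:quad} and Lemma~\ref{lem:spread} with $Q(u)=u(u-z'/H_n)$.

Put $g=|a|+\eps^{1/(s+1)}$ and $h=(\eps/g)^{1/s}$. Then $|a|+h\ge cg$: either $|a|\ge g/2$, or $g\le2\eps^{1/(s+1)}$ and $h\asymp g$. Let $n$ be the last index with $H_n>h$. For small $\eps$ we have $n\ge n_1$ and $h\ge\eps$. Equation~\eqref{eq:gap} gives $hg\lesssim H_{n+1}\le h$. Hence $R\lesssim h^{s-1}+\eps/(hg)=2h^{s-1}$.
\end{proof}

\subsection{Accuracy of the fit and of the consensus}

We first construct an event whose probability tends to one. All later estimates are deterministic on this event.

\emph{Period and phase.} Geometric convergence and Chebyshev's inequality give
\[
S_q=2\E\xi^2+d_q+O_{\mathbb P}(L^{-1/2}+\delta),
\]
where $d_q=0$ if $p$ divides $q$, and $d_q\ge c$ otherwise. Thus $\widehat p=p$ with probability tending to one. By Bernstein's inequality, an average of $L$ noise variables exceeds $\ell^{-1/4}/4$ in modulus with probability at most $2e^{-c\ell^{3/2}}$. Since $N\le e^{3\ell}$, a union bound shows that the retained records are exactly those in the class of record 1.

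It now suffices to analyze each of the at most $p$ true classes. Membership in them depends only on the initial states. With probability tending to one, each contains at least $cN$ records. By the Dvoretzky--Kiefer--Wolfowitz inequality and $N\ge\ell$, we may also assume that its empirical law $\nu_N$ satisfies
\begin{equation}
|\nu_N(T)-\nu(T)|\le\ell^{-1/3}\quad\text{for every interval }T.
\label{eq:dkw}
\end{equation}

\emph{Moments.} Define $\cA P(u)=\E P(u+\xi)$. As a series in $d/du$, this operator has constant term one and coefficients $\E\xi^j/j!$ of modulus at most $3\sigma^j$. The reciprocal series has coefficients of modulus at most $(4\sigma)^j$. Hence $\|\cA^{\pm1}\|\le(CK)^K\lesssim1$ on polynomials of degree at most $K$.

Without rounding, and for $n\ge1$, the conditional mean of $U_0^kU_n^m$ given the initial state $X$ is $(\cA u^k)(X)\,(\cA u^m)(x^*+x_n)$. Take $k\le K$ and $m\le D$. By the mean value theorem and the exponential moment bound, the conditional standard deviation is at most $\sigma(CK)^{K+D}$. Rounding changes the monomial by at most $\delta(CK)^{K+D}$ in $L^2$. There are $O(\ell^3)$ such monomials with $1\le n\le L$. Chebyshev's inequality therefore shows that, with probability tending to one, all of them satisfy
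\begin{equation}
\big|\av{U_0^kU_n^m}-\av{(\cA u^k)(X)\,(\cA u^m)(x^*+x_n)}\big|\le\eps\exp(\ell^{2/3})\lesssim\eps .
\label{eq:moments}
\end{equation}

\begin{lemma}\label{lem:instrument}
On this event, if $H_n\ge\eps$ and $\deg Q\le D$, then
\[
\|Q\|\lesssim\max_{0\le k\le K}|\av{(\cA u^k)(X)\,Q(x_n/H_n)}| .
\]
\end{lemma}

\begin{proof}
Assume $Q\ne0$. By Lemma~\ref{lem:laps}, $Q(x_n/H_n)$ changes sign at most $C\log\ell\le K$ times on $\Omega'$, counting changes across its gaps. Placing a root at each change gives a polynomial $W$, with leading coefficient $\pm1$ and roots in $I$, such that $W\,Q(x_n/H_n)\ge0$ on $\Omega'$.

Fix $\eta>0$. Consider the points of $\Omega'$ at distance at least $1/\ell$ from these roots at which $|Q(x_n/H_n)|\ge\eps^\eta\|Q\|$. They form $O(\log\ell)$ intervals. Lemma~\ref{lem:spread}, the density bound, and Eq.~\eqref{eq:dkw} give this set empirical mass at least $c_\eta/2$. Consequently,
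\[
\av{W(X)\,Q(x_n/H_n)}\ge\tfrac12c_\eta\,\ell^{-C\log\ell}\,\eps^\eta\|Q\| .
\]
Expand $W$ in the basis $\cA u^k$. Its coefficients are those of $\cA^{-1}W$, and the sum of their moduli is $\lesssim1$. Since $\ell^{C\log\ell}\lesssim1$ and $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:fit}
On the same event, for small $\eps$, every $1\le n<L$ with $H_n\ge\eps^{3/4}$ is admissible. Every admissible $n$ satisfies
\[
H_n\lesssim\widehat H_n\lesssim H_n,\qquad |\widehat a_n-a|\lesssim H_n^{s-1}+\eps/H_n .
\]
\end{lemma}

\begin{proof}
Since $H_L\le\eps$, Eq.~\eqref{eq:moments} gives $\widehat H_n\lesssim H_n+\eps$. If $H_n\ge\eps$, Lemma~\ref{lem:instrument} with $Q(u)=u$ also gives $H_n\lesssim\widehat H_n+\eps$. As $0<\gamma<1/4$, these bounds prove the assertions about admissibility and $\widehat H_n$. They also show that admissibility implies $H_n\ge\eps$.

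Let $T$ be the Taylor polynomial of $F^p$ at $x^*$ of degree $\lceil s\rceil-1\le D$, and put $\rho=\eps+H_n^s$. Taylor's theorem and Eq.~\eqref{eq:moments} give, for every $P$ of degree at most $D$,
\begin{equation}
\big|\av{U_0^k[U_{n+1}-P(U_n)]}-\av{(\cA u^k)(X)\,(T-\cA P)(x^*+x_n)}\big|\lesssim\rho+\eps\|P\| .
\label{eq:residual}
\end{equation}
Thus the objective in Eq.~\eqref{eq:fit} is $\lesssim\rho^2$ at $P=\cA^{-1}T$. At the minimizer, each residual and $\eps\|\widehat P_n\|$ are therefore $\lesssim\rho$.

Insert $\widehat P_n$ in Eq.~\eqref{eq:residual}, and apply Lemma~\ref{lem:instrument} to $Q(u)=(T-\cA\widehat P_n)(x^*+H_nu)$. The linear coefficient of $Q$ gives
\[
H_n\,|a-(\cA\widehat P_n)'(x^*)|\lesssim\rho .
\]
Finally, $\cA$ commutes with differentiation. Equation~\eqref{eq:moments} with $k=0$ at time $L$ yields
\[
|\widehat a_n-(\cA\widehat P_n)'(x^*)|\lesssim\eps\|\widehat P_n\|\lesssim\rho .
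\]
Together these give $|\widehat a_n-a|\lesssim\rho/H_n$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:oracle}]
Let $n_*$ be the last index with $H_n^s\ge\eps$. For small $\eps$ we have $n_1<n_*\le C\ell$. Put
\begin{equation}
\tau=\min\{H_{n_*}^{s-1},\ \eps/H_{n_*+1}\}.
\label{eq:tau}
\end{equation}
The widths decrease after $n_1$ and are bounded below before it. Considering $n\le n_*$ and $n>n_*$ separately gives $R\ge c\tau$. One index $n_o\in\{n_*,n_*+1\}$ satisfies $H_{n_o}^{s-1}+\eps/H_{n_o}\le2\tau$, so $R\asymp\tau$. By Eq.~\eqref{eq:envelope} and $\beta\ge1/3$, we have $\eps^{2/3}\lesssim H_{n_o}$. Hence $n_o$ is admissible.

For admissible $m>n_o$, both $H_m^{s-1}$ and $\tau$ are at most $\eps/H_m$. Lemma~\ref{lem:fit} gives
\[
|\widehat a_{n_o}-\widehat a_m|\lesssim\eps/H_m\lesssim\eps^\gamma w_m .
\]
Thus $n_o$ passes the test in Eq.~\eqref{eq:consensus}. It follows that $\widehat n\le n_o$ and $H_{\widehat n}\ge cH_{n_o}$. Since $\widehat n$ also passes the test,
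\[
|\widehat a-a|\le w_{\widehat n}+w_{n_o}+|\widehat a_{n_o}-a|\lesssim\eps^{1-\gamma}/H_{n_o}+\tau\lesssim\eps^{-\gamma}R .\qedhere
\]
\end{proof}

\subsection{The identifiability limit}

An ensemble that fills a neighborhood of the fixed point contains trajectories at every small distance from it. One might hope to select those at the ideal distance and avoid the skipped width. The next theorem shows that noise can prevent this, even when the initial law and the noise law are known.

\begin{theorem}\label{thm:lower}
Fix $s\ge2$, $\sigma>0$, and $\eta>0$. Let the noise be Gaussian with variance $\sigma^2$, and let $\delta=0$. Fix a sufficiently small $\varrho>0$, depending on $s$ and $\eta$, and let $\nu$ be uniform on $[-\varrho,\varrho]$. For $0\le a\le\varrho/2$, let $R$ be the reference rate of $f_a$ on $I=[-1/4,1/4]$.

For all large $N$ there is a smooth function $\varphi$ with
\[
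\varphi(0)=0,\qquad \varphi'(0)\ge\eps^\eta R,\qquad \|\varphi\|_{C^s}=o(1),
\]
such that the total variation distance between the data laws for $f_a$ and $f_a+t\varphi$ tends to zero. The convergence is uniform in $a$, in $t\in[0,1]$, and in the record length. Consequently, every estimator of the multiplier errs by at least $\eps^\eta R/2$, with probability at least $1/2-o(1)$, for one of $f_a$ and $f_a+\varphi$.
\end{theorem}

\begin{proof}
Assume $\varrho\le1/16$. Write $f=f_a$, $n=n_*$, and $H=H_n=f^n(\varrho)\ge\eps$, and take $\tau$ from Eq.~\eqref{eq:tau}. Since $H_{n+1}=H(a+H)$ and $s\ge2$,
\begin{equation}
R\le2\tau,\qquad \tau\le H^{s-1}\le H,\qquad \tau H(a+H)\le\eps .
\label{eq:budget}
\end{equation}
Put $m=\lceil\ell/\log(1/(4\varrho))\rceil$, so that $(4\varrho)^m\le\eps$.

\emph{Step 1: the perturbation.} Constants in this step depend only on $s$. The polynomial $G(v)=f^n(\varrho v)/H$ has nonnegative coefficients, with $G(0)=0$ and $G(1)=1$. Its derivatives of any fixed order are therefore bounded on $[0,1/2]$. The function $u\mapsto\log f^n(e^u)$ is convex, and $f^n(1/4)\le1$. Comparing its slopes between the points $e^u=\varrho/4,\varrho,1/4$ gives
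\[
-\log G(1/4)\le\frac{\log4}{\log(1/(4\varrho))}\log\frac1H\le m\log4 .
\]
Hence $G'(v)\ge G(v)/v\ge4^{-m}$ on $[1/4,1/2]$.

Fix a smooth cutoff $0\le\chi\le1$ equal to one on $[0,1/4]$ and zero on $[1/2,\infty)$. Fix also a nonzero smooth function $\zeta\ge0$ supported in $[1/4,1/2]$. There is a unique polynomial $V$ of degree less than $m$ for which $\Theta=G\chi-\zeta V$ satisfies
\begin{equation}
\int_0^{1/2}\Theta(v)v^k\,dv=0\qquad(0\le k<m).
\label{eq:vanish}
\end{equation}
Expansion in Legendre polynomials on an interval where $\zeta\ge c$ gives $\sup_{[0,1]}|V|\le C^m(\int\zeta V^2)^{1/2}$. On the other hand, $\int\zeta V^2=\int G\chi V\le\sup_{[0,1]}|V|$. Thus $V$ is bounded by $C^m$ on $[0,1]$. By Markov's polynomial inequality, so are its first $\lceil s\rceil$ derivatives.

Set $\psi(u)=\Theta(G^{-1}(u))$ on $[0,1]$, $\psi(u)=u\chi(-u)$ for $u<0$, and $\psi(u)=0$ for $u>1$. This function is smooth, is supported in $[-1,1]$, and equals $u$ on $[-1/4,G(1/4)]$. The bounds on $G$, $G'$, and $V$ give $\|\psi\|_{C^{\lceil s\rceil}}\le C_3^m$. Define
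\[
\varphi(y)=(2C_3)^{-m}\tau H\,\psi(y/H),\qquad \tau'=2^{-m}\tau .
\]
Then $|\varphi'|\le\tau'$, $|\varphi(y)|\le\tau'\min(|y|,H)$, and $\|\varphi\|_{C^s}\le C2^{-m}$. Also $\varphi'(0)=(2C_3)^{-m}\tau\ge\eps^\eta R$ for large $N$, provided that $\log(2C_3)<\eta\log(1/(4\varrho))$.

From now on, constants may depend on $\varrho$ and $\sigma$. We treat $t=1$; the same estimates apply to $t\varphi$.

\emph{Step 2: the change in an orbit.} Let $\mathbf x(x)=(f^j(x))_j$, and let $\mathbf d=(d_j)_j$ be its change when $f$ is replaced by $f+\varphi$. Both maps fix zero and are $3/4$-Lipschitz on $I$. Since $\varphi$ vanishes outside $[-H,H]$,
\begin{equation}
\sum_j|\varphi(f^jx)|\le C\tau'H,\qquad \sum_j|d_j|\le C\tau'H .
\label{eq:sums}
\end{equation}
Moreover, $d_{j+1}=f'(f^jx)d_j+\varphi(f^jx)+O(d_j^2+\tau'|d_j|)$. By Eq.~\eqref{eq:budget}, $\tau'^2H\le2^{-m}\eps$. Therefore, in Euclidean norm,
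\begin{equation}
\mathbf d=\sum_j\varphi(f^jx)\,\mathbf v_j(x)+O(2^{-m}\eps),
\label{eq:linear}
\end{equation}
where the $i$th entry of $\mathbf v_j(x)$ is $(f^{i-j-1})'(f^{j+1}x)$ for $i>j$ and zero otherwise. We have $|f'|\le3/4$ on the complex disk $|x|\le1/3$. Thus $\mathbf x$ and $\mathbf v_j$ are holomorphic and bounded there, uniformly in $j$ and in the record length.

\emph{Step 3: the change in the law of a record.} Take densities and $L^q$ norms with respect to the law of pure noise. An orbit $\mathbf x$ gives the density
\[
\Lambda(\mathbf x)(\mathbf y)=\exp\Big[\sigma^{-2}\sum_j(\mathbf x_j\mathbf y_j-\mathbf x_j^2/2)\Big].
\]
This is an entire $L^4$-valued function of $\mathbf x$ with $\|\Lambda(\mathbf x)\|_4\le e^{C\|\mathbf x\|^2}$. Cauchy's estimates bound its first two derivatives on bounded sets, independently of the record length. Let $q_0$ and $q_1$ be the densities of one record under the two maps. Equations~\eqref{eq:sums} and \eqref{eq:linear} give, in $L^4$,
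\begin{equation}
q_1-q_0=\frac1{2\varrho}\sum_j\int_{-\varrho}^{\varrho}\varphi(f^jx)B_j(x)\,dx+O(2^{-m}\eps).
\label{eq:density}
\end{equation}
Here $B_j(x)$ is the derivative of $\Lambda$ at $\mathbf x(x)$ in the direction $\mathbf v_j(x)$. It is holomorphic and uniformly bounded for $|x|\le1/3$.

\emph{Step 4: cancellation at all times.} The term $j=0$ in Eq.~\eqref{eq:density} is $O(\tau'H^2)$. The terms $j>n$ sum to $O(\tau'H_{n+1})$. By Eq.~\eqref{eq:sums}, the interval $[-a,0]$ contributes $O(a\tau'H)$ in total. All three quantities are $O(2^{-m}\eps)$ by Eq.~\eqref{eq:budget}.

Now let $1\le j\le n$. For $x\ge0$, the factor $\varphi(f^jx)$ vanishes unless $x\le f^{n-j}(\varrho/2)\le\varrho-a$. Use the symmetry $f(-a-x)=f(x)$ to fold $[-\varrho,-a]$ onto $[0,\varrho-a]$, and then substitute $x=f^{n-j}(\varrho v)$. The remaining part of the $j$th integral becomes
\[
(2C_3)^{-m}\tau H\varrho\int_0^{1/2}\Theta(v)\,\widetilde B_j(\varrho v)\,dv,
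\]
where
\[
\widetilde B_j(y)=\big[B_j(f^{n-j}y)+B_j(-a-f^{n-j}y)\big]\,(f^{n-j})'(y).
\]
The same $\Theta$ appears for every $j$, and $\widetilde B_j$ is holomorphic and uniformly bounded for $|y|\le1/4$. Equation~\eqref{eq:vanish} removes its Taylor polynomial of degree $m-1$. The remainder is $O((4\varrho)^m)=O(\eps)$. These $n\le C\ell$ terms therefore sum to $O(\ell\tau'H\eps)$. This is $O(2^{-m}\eps)$, because Eq.~\eqref{eq:budget} gives $\tau H\le\sqrt\eps$.

\emph{Step 5: the whole ensemble.} We have shown that $\|q_1-q_0\|_4\le C2^{-m}\eps$. Jensen's inequality gives $q_0(\mathbf y)\ge c\exp(\sigma^{-2}\,\E\mathbf x\cdot\mathbf y)$, so $\|1/q_0\|_2\le C$. By the Cauchy--Schwarz inequality, the chi-squared divergence for one record is at most
\[
\|q_1-q_0\|_4^2\,\|1/q_0\|_2\le C4^{-m}\eps^2 .
\]
Since $N\eps^2=\sigma^2$, the divergence for $N$ independent records is at most $\exp(C4^{-m})-1\to0$. The total variation distance tends to zero as well. The two multipliers differ by $\varphi'(0)$, and choosing the one nearer to an estimate defines a test. Its two error probabilities sum to at least $1-o(1)$, which proves the last assertion.
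\end{proof}

Take $a=0$ and $N=\lfloor\sigma^2\varrho^{-(2s+2)2^n}\rfloor$ for $n=1,2,\dots$. Then $R\asymp\eps^\beta$. Applying Theorem~\ref{thm:lower} with $\eta/2$ gives mutually indistinguishable maps whose multipliers fill $[0,\eps^{\beta+\eta}]$. Their Lyapunov exponents fill
\[
[-\infty,\ -(\beta+\eta)\log(1/\eps)].
\]
Hence no estimator can satisfy Corollary~\ref{cor} for all systems obeying (A1)--(A3) with an error exponent, or a recovery threshold, larger than $\beta$.

The dependence on $a$ in Eq.~\eqref{eq:envelope} is also sharp in this family. When $\eps\asymp H_n^s(a+H_n)$, both $R$ and the middle expression of Eq.~\eqref{eq:envelope} are of order $H_n^{s-1}$. Table~\ref{tab} collects the rates.

\begin{table}[ht]
\caption{Guarantees at fixed $\sigma>0$ and $\delta=0$, up to an arbitrarily small loss in each exponent of $N$ or coefficient of $\log N$. The three $C^s$ rows are sharp in the sense of Theorem~\ref{thm:lower}.}
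\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Quantity & Guarantee\\
\midrule
$C^s$, uniformly through $a=0$ & Multiplier error & $N^{-(s-1)/(2s+2)}$\\
$C^s$, $|a|\ge N^{-1/(2s+2)}$ & Multiplier error & $(Na^2)^{-(s-1)/(2s)}$\\
$C^s$ & Recoverable $p|\LLE|$ & $\frac{s-1}{2s+2}\log N$\\
Logistic, uniformly through $a=0$ & Multiplier error & $N^{-1/2}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

Two changes account for the improvement over fitting a slope to absolute forecast errors. First, correlating signed errors with the first sample lets a larger ensemble lower the noise floor. Proposition~\ref{prop:knn} shows that the geometric-mean error lacks this property. Second, each candidate estimate uses a single period of contraction. The method therefore needs no straight segment of a log-error profile, which may not exist near superstability.

The results also locate the identifiability limit suggested in Ref.~\cite{VNP}. For maps of finite smoothness, superstability has a real statistical cost. The same estimator that attains the exponent $(s-1)/s$ at a fixed nonzero multiplier can guarantee only $(s-1)/(s+1)$ uniformly through $a=0$, and no other estimator does better in general. The cost disappears as smoothness increases. For the logistic map with rounded observations and no other noise, $\lceil\log(1/\delta)\rceil$ records asymptotically suffice to recover exponents of magnitude almost $p^{-1}\log(1/\delta)$.

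The scope has limits. The theorems concern one-dimensional maps, so they do not cover the two-dimensional benchmark of Ref.~\cite{VNP}. An unknown sensor function that is a $C^s$ diffeomorphism is covered, since it only conjugates the map. Assumption (A3) excludes initial laws that reach the basin boundary, such as the uniform law on the whole logistic interval. Errors enter the observations and not the dynamics. The lower bound uses an ensemble radius that depends on $\eta$; it identifies the best exponent valid for all ensembles and leaves open a better one for a particular ensemble. Finally, the factors hidden by $\lesssim$ may be large at practical sample sizes, and no numerical advantage on the published noise-free benchmarks is claimed.

\section{Conclusion}

Negative Lyapunov exponents of unknown interval maps can be estimated from noisy relaxation ensembles with a guarantee on the multiplier that holds through superstable parameters. The accuracy is governed by the widths that the collapsing ensemble takes. For $C^s$ maps, the optimal general error exponent is $(s-1)/(s+1)$, and the same number sets the most negative recoverable Lyapunov exponent on the scale $p^{-1}\log(1/\eps)$. Higher-dimensional cycles, ensembles with arbitrarily long chaotic transients, and finite-sample calibration remain to be studied.

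\begin{thebibliography}{99}\small
\bibitem{Rosenstein} M. T. Rosenstein, J. J. Collins, and C. J. De Luca, A practical method for calculating largest Lyapunov exponents from small data sets, \emph{Physica D} 65 (1993), 117--134.
\bibitem{Kantz} H. Kantz, A robust method to estimate the maximal Lyapunov exponent of a time series, \emph{Phys. Lett. A} 185 (1994), 77--87.
\bibitem{VNP} A. Velichko, N. N'Gbo, and V.-T. Pham, Equation-free period-aware forecast-error contraction for estimating negative largest Lyapunov exponents from short trajectory ensembles, arXiv:2608.05522 (2026).
\bibitem{VP} A. Velichko and V.-T. Pham, When more data become less informative: finite-precision periodicization and collapse of forecast-error Lyapunov estimates, \emph{Chaos Solitons Fractals} 213 (2026), 119363.
\bibitem{YangWu} C. Yang and C. Q. Wu, A robust method on estimation of Lyapunov exponents from a noisy time series, \emph{Nonlinear Dyn.} 64 (2011), 279--292.
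\bibitem{MM} A. Mauroy and I. Mezi\'c, Analytic extended dynamic mode decomposition, arXiv:2405.15945.
\bibitem{Xin1} L. Xin, G. Chiu, and S. Sundaram, Learning the dynamics of autonomous linear systems from multiple trajectories, arXiv:2203.12794.
\bibitem{Xin2} L. Xin, G. Chiu, and S. Sundaram, Learning linearized models from nonlinear systems with finite data, arXiv:2309.08805.
\bibitem{FanTruong} J. Fan and Y. K. Truong, Nonparametric regression with errors in variables, \emph{Ann. Statist.} 21 (1993), 1900--1925.
\bibitem{Hausman} J. A. Hausman, W. K. Newey, H. Ichimura, and J. L. Powell, Identification and estimation of polynomial errors-in-variables models, \emph{J. Econometrics} 50 (1991), 273--295.
\bibitem{Lepski} O. V. Lepskii, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990), 454--466.
\bibitem{Fan} J. Fan, On the optimal rates of convergence for nonparametric deconvolution problems, \emph{Ann. Statist.} 19 (1991), 1257--1272.
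\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\end{thebibliography}

\end{document}
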